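\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\operatorname{tr}}
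\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\title{Uniqueness of the spectrum of topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, at every prime $p$, the $p$-complete and $p$-local homotopy types of $\tmf$ are determined by the Steenrod module $H^*(\tmf;\F_p)$. In particular, $\tmf^\wedge_2$ is the only bounded below $2$-complete spectrum with cohomology $\cA//\cA(2)$. This is the height $2$ analogue of the theorem of Adams and Priddy on real $K$-theory, and it proves a conjecture of Devalapurkar. We also show that $\tmf^\wedge_p$ has no nonzero self-maps of degree $-1$, which answers a question of Lee.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
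\subsection{Main results}
The spectrum $\tmf$ of topological modular forms is the counterpart at height $2$ of connective real $K$-theory. At the prime $2$, the analogy is visible in cohomology \cite{Mat}:
\[
H^*(\ko;\F_2)=\cA//\cA(1),\qquad H^*(\tmf;\F_2)=\cA//\cA(2).
\]
Adams and Priddy \cite{AP} showed that the first formula characterizes $\ko$. The construction of $\tmf$ is much less direct, since it goes through a sheaf of $\mathbb E_\infty$-rings on the moduli stack of elliptic curves. We show that its outcome has an equally simple characterization, which involves no multiplicative structure.

\begin{theorem}\label{thm:main}
Let $p$ be any prime and let $X$ be a bounded below $p$-complete spectrum. Every isomorphism $H^*(\tmf;\F_p)\to H^*(X;\F_p)$ of $\cA$-modules is induced by an equivalence $X\simeq\tmf^\wedge_p$.
\end{theorem}

The new cases are $p=2$ and $p=3$. At these primes there is a finite complex $D$ with even cells such that $\tmf\otimes D$ is $\BP\langle2\rangle$ and $\BP\langle2\rangle\oplus\Sigma^8\BP\langle2\rangle$, respectively \cite{Mat}. We deduce Theorem \ref{thm:main} from the fact that $D$ can be cancelled.

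\begin{theorem}\label{thm:cancel}
Let $p$ be $2$ or $3$ and let $X$ be a bounded below $p$-complete spectrum. If $X\otimes D\simeq\tmf^\wedge_p\otimes D$, then $X\simeq\tmf^\wedge_p$.
\end{theorem}

The same argument proves a vanishing theorem for operations.

\begin{theorem}\label{thm:vanish}
For every prime $p$, we have $[\tmf^\wedge_p,\Sigma\tmf^\wedge_p]=0$.
\end{theorem}

\begin{remark}
The existence of an equivalence in Theorem \ref{thm:main} is Conjecture F of Devalapurkar \cite{Dev}. The analogous problem for $\BP\langle n\rangle$ was studied by Angeltveit and Lind \cite{AL} and by Lee \cite{Lee}, and we use the case $n=2$ of their work. Lee also settled the primes $p\geq5$, where $\tmf$ is a sum of suspensions of $\BP\langle2\rangle$, and he showed at all primes that $\tmf^\wedge_p$ determines $\tmf_{(p)}$.

The $p$-complete uniqueness theorems in \cite{AP,AL,Lee} all come from the vanishing of the $(-1)$-stem of an Adams $E_2$-page. We prove no such statement for $\tmf$. Note also that Theorem \ref{thm:vanish} does not formally imply Theorem \ref{thm:main}, because the Adams differentials for maps $X\to\tmf$ depend on $X$.
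\end{remark}

\subsection{Applications}
By \cite[Theorems 1.10 and 1.17]{Lee}, if $X$ is $p$-local of finite type, then any equivalence $X^\wedge_p\simeq\tmf^\wedge_p$ agrees modulo $p$ with an equivalence $X\simeq\tmf_{(p)}$. This gives the first application.

\begin{corollary}
Let $X$ be a bounded below $p$-local spectrum whose homotopy groups are finitely generated over $\Z_{(p)}$. Every isomorphism $H^*(\tmf;\F_p)\to H^*(X;\F_p)$ of $\cA$-modules is induced by an equivalence $X\simeq\tmf_{(p)}$.
\end{corollary}

The second is a positive answer to \cite[Question 1.16]{Lee}.

\begin{corollary}
In the Adams spectral sequence for $[\Sigma^{t-s}\tmf^\wedge_p,\tmf^\wedge_p]$, each group $E_r^{s,s-1}$ is zero for $r$ sufficiently large.
\end{corollary}
\begin{proof}
The module $H^*(\tmf;\F_p)$ is finitely presented over the coherent ring $\cA$, so each $E_2^{s,t}$ is finite. Hence $E_r^{s,t}=E_\infty^{s,t}$ for large $r$, and the convergence is strong \cite{Boa}. Now apply Theorem \ref{thm:vanish}.
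\end{proof}

Finally, Conjecture F can be removed from the hypotheses of the conditional theorems of \cite{Dev}.

\subsection{Proof outline}
Suppose that $X\otimes D\simeq\tmf\otimes D$. We use two consequences of the connectivity of $X$. It has a bottom cell, and its $E(2)$-localization has no homotopy in degrees $-20,\dots,-1$. The second fact is proved in Section \ref{sec:like} by an argument in the spirit of Mahowald and Rezk \cite{MR}.

The main step is to identify $L_{K(2)}X$. Let $E$ be Morava $E$-theory. In Section \ref{sec:E} we show that the homotopy of $N=F(E,L_{K(2)}X)$ is free of rank $1$ or $2$ over $E_*[[K]]$, for a torsion-free subgroup $K$ of the stabilizer group. Such twisted group rings play a similar role in the work of Lee and Pstr\k{a}gowski \cite{LP}. For a finite group $G$, a map $E^{hG}\to L_{K(2)}X$ is a homotopy fixed point of $N$. We first construct algebraic fixed points, by a statement reminiscent of Weiss's rigidity theorem for permutation lattices \cite{Wei}.

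In Section \ref{sec:K2} we show that these survive to homotopy fixed points when $G$ is $C_2$, $C_3$ or $C_4$. At $p=2$, the first differential on a generator satisfies a quadratic equation, like the one found by Mathew and Stojanoska in Picard spectral sequences \cite{MS}. Here the equation holds in a completed group ring without zero divisors, and the bottom cell selects the solution zero. To reach the maximal finite subgroup we use Henn's centralizer resolution \cite{Hen19}. Its length is $3$, which exactly matches the vanishing of $\pi_{-1}$, $\pi_{-2}$ and $\pi_{-3}$ of $E^{hC_2}$.

A $K(2)$-local equivalence need not come from a map $X\to\tmf$. In Section \ref{sec:global} we show that it does after subtracting a transfer from a spectrum with level structure. This correction does not change the degree on the bottom cell modulo $p$, so the resulting map is an equivalence.

\subsection{Further questions}
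Our argument uses the length of the centralizer resolution, so it does not extend directly to greater heights.
\begin{question}
Which of the connective higher real $K$-theories $eo_h(H)$ of Carrick and Hill \cite{CH} are determined by their $\F_2$-cohomology?
\end{question}
\begin{question}
For which odd integers $j$ is $[\tmf^\wedge_2,\Sigma^j\tmf^\wedge_2]$ zero?
\end{question}

\subsection{Notations and conventions}
\begin{itemize}[leftmargin=20pt]
\item Unless stated otherwise, $p\in\{2,3\}$ and all spectra are $p$-completed. We write $H^*$ for $\F_p$-cohomology, $\cA$ for the Steenrod algebra, and $F(X,Y)$ for the function spectrum.
\item We put $Y_{[1]}=L_{K(1)}Y$, $Y_{[2]}=L_{K(2)}Y$ and $Y_{[12]}=L_{K(1)}L_{K(2)}Y$. The $p$-complete $E(2)$-localization of $Y$ is the pullback $LY=Y_{[1]}\times_{Y_{[12]}}Y_{[2]}$.
\item A $G$-spectrum is a spectrum with a Borel action of $G$. Its homotopy fixed point spectral sequence is written $\cE_r^{s,t}(G;Y)$, with $\cE_2^{s,t}=H^s(G;\pi_tY)$.
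\item Modules over completed group rings are compact. A \emph{free} compact module is a product of copies of the ring, and $P_K$ denotes the coinvariants of $P$.
\end{itemize}

\section{Spectra with the cohomology of \texorpdfstring{$\tmf$}{tmf}}\label{sec:like}
\subsection{Reduction to \texorpdfstring{$\BP\langle2\rangle$}{BP<2>}}
We recall the following from \cite{Mat,HL}. For $p=2$, let $R=\tmf_1(3)\simeq\BP\langle2\rangle$ and $T=\Tmf_1(3)$. For $p=3$, let $R=\tmf_1(2)\simeq\BP\langle2\rangle\oplus\Sigma^8\BP\langle2\rangle$ and $T=\Tmf_1(2)$. The ring $\pi_*R$ is $\Z_2[a_1,a_3]$ or $\Z_3[a_2,a_4]$, with $|a_i|=2i$. The homotopy of $T/R$ lies in degrees $\leq-9$ or $\leq-13$, respectively. We have $LR=T$ and $L\tmf=\Tmf$.

There is an equivalence of $\tmf$-modules $\tmf\otimes D\simeq R$. For $p=2$, the complex $D$ has eight cells, in dimensions $0,2,4,6,6,8,10,12$. For $p=3$, it has three cells, in dimensions $0,4,8$.

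By \cite[Theorem 1.3]{Lee}, the group $\Ext^{s,t}_\cA(H^*\BP\langle2\rangle,H^*\BP\langle2\rangle)$ vanishes when $t-s$ is odd and greater than $1-2p^3$. Therefore
\begin{equation}\label{eq:ext}
\Ext_\cA^{s,s-1}(H^*R,H^*R)=0\quad\text{for all }s.
\end{equation}

\begin{definition}
A bounded below $p$-complete spectrum $X$ is \emph{$\tmf$-like} if $X\otimes D\simeq R$.
\end{definition}

By \eqref{eq:ext} and the Adams spectral sequence, a bounded below $X$ with $H^*X\cong H^*\tmf$ is $\tmf$-like. A $\tmf$-like spectrum is connective with $\pi_0X=\Z_p$. Since $D$ has type $0$, the thick subcategory theorem \cite{HoS} shows that $X$ lies in the thick subcategory generated by $R$.

\begin{lemma}\label{lem:gap}
If $X$ is $\tmf$-like, then $[X,\Sigma T]=0$, and $\pi_jLX=0$ for $-20\leq j\leq-1$.
\end{lemma}
\begin{proof}
Since $R$ is an even ring and $D$ has even cells, $R$ is a summand of $F(D,R)$. So $F(X,R)$ is a summand of $F(X\otimes D,R)\simeq F(R,R)$, and $[X,\Sigma T]=[X,\Sigma R]=0$ by \eqref{eq:ext}.

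The cofiber $Q=LX/X$ lies in the thick subcategory generated by $T/R$, so it is bounded above. If $\pi_mQ$ is its top homotopy group, then $\pi_{m+\dim D}(Q\otimes D)\cong\pi_mQ$. As $Q\otimes D\simeq T/R$, we get $m\leq-21$ at both primes.
\end{proof}

\begin{lemma}\label{lem:bottom}
Let $X$ and $X'$ be $\tmf$-like. An $\cA$-linear map $H^*X'\to H^*X$ is determined by its effect in degree $0$. It is an isomorphism if it is nonzero in that degree.
\end{lemma}
\begin{proof}
The two modules have the same Poincar\'e series, and the bottom cell of $D$ exhibits each as a quotient of $H^*R$. For $p=2$ they are cyclic, and we are done.

For $p=3$, the Poincar\'e series shows that through degree $12$ the module $H^*X$ has a basis $x_0,x_8,x_{12}$. It is generated by $x_0$ and $x_8$. Since $P^3$ is nonzero on the bottom class of $H^*R$, the Cartan formula gives $P^3x_0\neq0$. If $P^1x_8$ were zero, the $12$-cell would be attached to the $0$-cell alone. This would give a two-cell complex with $P^3\neq0$, which does not exist \cite{Liu}. Thus $P^1x_8=\pm P^3x_0\neq0$. The same holds for $X'$, and both claims follow.
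\end{proof}

\subsection{Sums of copies of \texorpdfstring{$\KO$}{KO}}
\begin{lemma}\label{lem:tau}
Let $\tau:Y\to Y$ be locally nilpotent on $K(h)_*Y$, with fiber $Y'$. Let $Z$ be a $K(h)$-local spectrum with $\pi_jF(Y',Z)=0$. Then $\pi_jF(Y,Z)=0$, and $\pi_{j+1}F(Y,Z)\to\pi_{j+1}F(Y',Z)$ is surjective.
\end{lemma}
\begin{proof}
By the long exact sequence, $\tau$ is surjective on $\pi_jF(Y,Z)$. The inverse limit of this group along $\tau$ is a quotient of $\pi_jF(Y[\tau^{-1}],Z)=0$. So the group is zero, and the second claim follows from the same sequence.
\end{proof}

The lemma applies to $\tau=\psi^5-1$ on $\KO$, whose fiber is $L_{K(1)}S^0$. We call the $K(1)$-localization of a direct sum of unsuspended copies of $\KO$ a \emph{$\KO$-sum}. Thus, if $Y$ is a $\KO$-sum and $Z$ is $K(1)$-local, then
\begin{equation}\label{eq:KO}
\pi_jZ=0\quad\Longrightarrow\quad\pi_jF(Y,Z)=0.
\end{equation}

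\begin{lemma}\label{lem:KOsum}
Let $Y$ be a $K(1)$-local spectrum.
\begin{enumerate}
\item $Y$ is a $\KO$-sum if and only if $\pi_{-1}Y=\pi_{-2}Y=\pi_{-3}Y=0$ and $\pi_{-4}Y$ is torsion-free.
\item Let $p=2$. Suppose that $\tau=\psi^5-1$ is surjective on $\KU_0(Y/2)$, and that some map from $Y$ to a $\KO$-sum is injective on $\KU_*(-/2)$. Then $Y$ is a $\KO$-sum.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The conditions are clearly necessary. Conversely, lift a basis of $\pi_0Y/p$ to $\pi_0Y$ and extend these classes to a map $\bigoplus\KO\to Y$ by Lemma \ref{lem:tau}. Let $V=S^0/2\otimes S^0/\eta$ if $p=2$ and $V=S^0/3$ if $p=3$. It has a $v_1$-self map of degree $2p-2$ (see \cite{DM} for $p=2$). The hypotheses give $\pi_0(Y\otimes V)=\pi_0Y/p$ and $\pi_j(Y\otimes V)=0$ for $2-2p<j<0$, and likewise for $\KO$. So our map is an isomorphism on $V_*$ over a full period, and hence a $K(1)$-equivalence.

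(b) The module $\KU_*(\KO/2)$ is even, and $\tau$ is locally nilpotent on $\KU_0(\KO/2)$ with kernel $\F_2$. So the kernel of $\tau$ on $\KU_0(Y/2)$ is a subspace of a vector space with one basis element for each summand $\KO$. Choose a subset of this basis spanning a complement, and collapse the corresponding summands. We obtain a map from $Y$ to a $\KO$-sum which is bijective on the kernels of $\tau$. Since $\tau$ is surjective on the source, induction shows that it is bijective on the kernels of all powers of $\tau$. It is therefore an isomorphism on $\KU_*(-/2)$.
\end{proof}

\section{Maps out of Morava \texorpdfstring{$E$}{E}-theory}\label{sec:E}
\subsection{The stabilizer group}
Let $k=\F_{p^2}$ and $W=W(k)$. Let $E$ be the Morava $E$-theory of the supersingular curve $y^2+y=x^3$ (for $p=2$) or $y^2=x^3-x$ (for $p=3$) over $k$. Thus $E_0=W[[u]]$, with maximal ideal $\fm=(p,u)$. Let $\cO$ be the endomorphism ring of the formal group, $S$ the pro-$p$ Sylow subgroup of $\cO^\times$, and $\G=\cO^\times\rtimes\Gal$.

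We use the fixed point spectra of \cite{DH}. For a closed subgroup $G$, we have $\pi_*F(E^{hG},E)=E_*[[\G/G]]$ by \cite{GHMR}. If $G$ surjects onto $\Gal$, then $E^{h(G\cap\cO^\times)}$ is naturally a sum of two copies of $E^{hG}$ \cite{BG}. If $G$ is finite, then the norm $E_{hG}\to E^{hG}$ is a $K(2)$-equivalence.

The automorphism group of the curve is a group $G_{24}$ of order $24$ for $p=2$, and has order $12$ for $p=3$. Together with $\Gal$ it generates a finite group $H$, and $\tmf_{[2]}=E^{hH}$ \cite{Beh}. Similarly $R_{[2]}=E^{hH_1}$, where $H_1\subseteq H$ is an extension of $\Gal$ by $C_3$ (for $p=2$) or by $C_4$ (for $p=3$). The spectrum $E$ is a free $R_{[2]}$-module on $|H_1|$ generators of even degree.

\begin{lemma}\label{lem:jump}
For $\gamma\in S$, we have $\gamma(u)\equiv u+\lambda u^2\pmod{p,u^3}$, where $\lambda\in k$ is zero if and only if $\gamma\in1+p\cO$.
\end{lemma}
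\begin{proof}
The linear coefficient is $1$ because $S$ is pro-$p$. The right unit of $\BP_*\BP$ gives $\gamma(v_1)\equiv v_1$ and $\gamma(v_2)\equiv v_2+v_1t_1^p-v_1^pt_1$ modulo $p$. Here $t_1=t_1(\gamma)\in E_{2p-2}$ is a unit exactly when $\gamma\notin1+p\cO$. The element $y=v_1^{p+1}/v_2\in k[[u]]$ has valuation $p+1$. So $1+\lambda u\equiv\gamma(y)/y\equiv1-v_1t_1^p/v_2$ modulo $u^2$.
\end{proof}

\begin{construction}\label{cons:K}
We choose a pro-$p$ group $\Gamma$, a torsion-free normal subgroup $K$ of index $p$, and representatives $G_i$ for the conjugacy classes of subgroups of order $p$ in $\Gamma$. We write $J_i$ for the centralizer of $G_i$ in $K$.

For $p=2$, fix $\omega\in\F_4\setminus\F_2$. Let $K$ be the group of elements $1+2a$ such that $a\in\cO$ has residue $0$ or $\omega$. It is normal of index $24$ in $\cO^\times$. It does not contain $-1$, so it is torsion-free and $\cO^\times=K\rtimes G_{24}$. Fix $C_4=\langle\sigma\rangle\subseteq G_{24}$, and put $C_2=\{\pm1\}$, $\Gamma=KC_4/C_2$ and $G_1=C_4/C_2$. An involution in $\Gamma$ lifts to some $\sigma'\in K\sigma$ with square $-1$. By the Skolem--Noether theorem, and since the uniformizer $1+\sigma$ commutes with $\sigma$, the elements $\sigma'$ and $\sigma$ are conjugate in $\cO^\times$. They have the same image in $G_{24}$, so they are conjugate under $K$. Thus $G_1$ is the only class.

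For $p=3$, let $\Gamma=S$. It has two classes $G_1,G_2$, and they are conjugate in $\cO^\times$ \cite{Hen98}. Their images account for at most two of the four lines in $S/(1+3\cO)\cong\F_9$. Let $K$ be the preimage of another line. If $\zeta$ generates $G_i$, then $J_i=1+3\Z_3[\zeta]$. In particular, the pairs $(G_1,J_1)$ and $(G_2,J_2)$ are conjugate in $\cO^\times$.

At both primes, $J_i\cong\Z_p^2$ is contained in $1+p\cO$, and $[\G:K]=48$.
\end{construction}

\begin{lemma}\label{lem:smith}
Let $P$ be a compact $\Z_p[[\Gamma]]$-module with no higher homology over $K$ or over any $J_i$. Then $\bigoplus_iP_{J_i}\to P_K$ is a surjection of $\Gamma/K$-modules whose kernel has zero Tate cohomology.
\end{lemma}
\begin{proof}
The group $\Gamma$ is compact $p$-adic analytic of $p$-rank one, and the normalizer of $G_i$ is $J_i\times G_i$. In this situation, Henn's theorem \cite[Theorem 1.4]{Hen98} says that
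\[
\bigoplus_iH_n(J_i\times G_i;\F_p)\to H_n(\Gamma;\F_p)
\]
is bijective for large $n$. In other words, the relative homology vanishes above some degree. By induction on length and passage to inverse limits, the same holds with coefficients in $P$. By the hypothesis on $P$, this says that $\bigoplus_iP_{J_i}\to P_K$ is an isomorphism on $H_n(\Gamma/K;-)$ for large $n$. We conclude by periodicity.
\end{proof}

\subsection{A free module}
Let $B=E^{hK}$ and let $A=F_B(E,E)$ be the ring of $B$-linear endomorphisms of $E$. Then $A_*$ is the twisted group ring $E_*[[K]]$, and $A_0$ is local and noetherian of finite global dimension; see \cite[Section 2]{LP}. We write $a(b)$ for the action of $a\in A_*$ on $b\in E_*$.

The ring $k[[K]]$ has no zero divisors, by the theorem of Ardakov and Brown on torsion-free compact $p$-adic analytic groups \cite[Theorem C]{AB} (the proof applies to any finite coefficient field). Filtering by powers of $u$ and then of $p$, we see that $A_0/p$ and $A_0$ have no zero divisors either.

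Fix a $\tmf$-like spectrum $X$ and put
\[
M=F(B,X_{[2]}),\qquad N=F(E,X_{[2]})=F_B(E,M),\qquad\overline N=N_0/N_0\fm.
\]
Then $N$ is a right $A$-module, and there is an evaluation pairing $N\otimes E\to M$, written $n(b)$. These structures are equivariant for the normalizer of $K$, which acts on $A$ by conjugation. For a finite subgroup $G\subseteq\G$, we have $N^{hG}\simeq F(E^{hG},X_{[2]})$.

\begin{proposition}\label{prop:free}
The module $N_*$ is even. It is free over $A_*$, of rank $1$ if $p=2$ and of rank $2$ if $p=3$. Moreover, $M_*=N_*\otimes_{A_*}E_*=(N_*)_K$.
\end{proposition}
\begin{proof}
The module $\pi_*F(E,E)=E_*[[\G]]$ is free of rank $48$ over $A_*$. Hence $\pi_*(N\otimes D)=\pi_*F(E,R_{[2]})$ is even and free of rank $48/|H_1|$, which is $8$ or $6$. Since $N$ is an $E$-module, $N\otimes D$ is a sum of even suspensions of $N$ as a spectrum, so $N_*$ is even. The cells of $D$ then filter the $A_*$-module $\pi_*(N\otimes D)$ by even shifts of $N_*$. In particular, $N_*$ is finitely generated.

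Let $d$ be the projective dimension of $N_*$, which is finite. The nonzero group $\Tor_d^{A_*}(N_*,E_*/\fm)$ injects into $\Tor_d^{A_*}(\pi_*(N\otimes D),E_*/\fm)$, because $\Tor_{d+1}$ vanishes on all the filtration quotients. So $d=0$. We obtain the rank by dividing by the number of cells.

The map $F(E,Y)\otimes_{F(E,E)}F(B,E)\to F(B,Y)$ is an equivalence for $Y=E$, and hence for $Y=X_{[2]}$ by thickness. Since $\pi_*F(B,E)=E_*[[\G]]\otimes_{A_*}E_*$, the K\"unneth spectral sequence gives the last claim.
\end{proof}

It follows that $N_t$ and $\overline N$ have no higher homology over any closed subgroup of $K$.

\begin{lemma}\label{lem:three}
Let $p=3$. Each $\overline N_{J_i}$ is the sum of $k$ and a free $k[G_i]$-module, and $S/K$ acts trivially on $\overline N_K$. There is a decomposition into two lines
\[
\overline N_K=\widehat H^0(G_1;\overline N_{J_1})\oplus\widehat H^0(G_2;\overline N_{J_2}),
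\]
which is natural in $X_{[2]}$, and the two lines are naturally isomorphic.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:smith}, $\overline N_{J_1}\oplus\overline N_{J_2}$ is the sum of $\overline N_K$ and a free module. An element of $\cO^\times$ conjugating $(G_1,J_1)$ to $(G_2,J_2)$ identifies $\overline N_{J_1}$ with $\overline N_{J_2}$. Since $\overline N_K$ has dimension $2$, each of them has exactly one nonfree Jordan block, and it has size $1$.
\end{proof}

\subsection{The bottom cell}
Let $g:X_{[2]}\to E$ be induced by $X\to X\otimes D\simeq R\to E$, and let $\iota\in\pi_0X$ be the generator with $g\iota=1$.

\begin{construction}\label{cons:e}
Since $[\cO^\times:S]$ is prime to $p$, the unit $L_{K(2)}S^0\to E^{hS}$ has a retraction. Let $\rho:B\to L_{K(2)}S^0$ be its composite with the transfer $B\to E^{hS}$, and put
\[
e=\iota\circ\rho\in M_0.
\]
The transfer factors through $B_{h(S/K)}$, so $e$ is a homotopy fixed point for $S/K$.

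The image of $\rho$ in $\pi_0F(B,E)=E_0[\G/K]$ has the form $\mu\cdot\sum_{\gamma\in S/K}\gamma$, where the coefficients of $\mu\in E_0[\G/S]$ sum to $1$. So it is nonzero modulo $\fm$. Composition with $g$ induces a map $g_*:\overline N_K\to k[\G/K]$, and it follows that the image $\bar e\in\overline N_K$ of $e$ is nonzero.
\end{construction}

\begin{lemma}\label{lem:criterion}
Let $\varphi:\tmf_{[2]}\to X_{[2]}$ be a map such that $g\varphi(1)\in E_0$ is a unit. Then $\varphi$ is an equivalence, and $\varphi^{-1}\iota\in\pi_0\tmf_{[2]}$ maps to a unit of $E_0$.
\end{lemma}
\begin{proof}
Apply the preceding constructions also to the $\tmf$-like spectrum $\tmf$. The map induced by $\varphi$ on $\overline N_K$ takes $\bar e$ to the class of $\varphi(1)\circ\rho$, whose image under $g_*$ is nonzero. So this map is nonzero. It is therefore bijective, by dimension if $p=2$ and by Lemma \ref{lem:three} if $p=3$. By Nakayama's lemma and Proposition \ref{prop:free}, $F(E,\varphi)$ is an equivalence. The cofiber of $\varphi$ lies in the thick subcategory generated by $E$, so it is zero.

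If $b\in\pi_0\tmf_{[2]}$ maps into $\fm$, then $g\varphi\in E_0[[\G/H]]$ also takes $b$ into $\fm$. Since $g\varphi(\varphi^{-1}\iota)=1$, the last claim follows.
\end{proof}

\subsection{Algebraic fixed points}
Let $(G,J)$ be one of the pairs $(G_i,J_i)$, and write $A_J=E_0[[J]]$.

\begin{proposition}\label{prop:alg}
Let $P$ be a free compact right $A_J$-module with a semilinear action of $G$. Suppose that $P\otimes_{A_J}k$ is the sum of $k$ and a free $k[G]$-module. Let $e'\in(P_J)^G$ have nonzero image in $\widehat H^0(G;P\otimes_{A_J}k)$. Then $e'$ lifts to an element $\delta\in P^G$, and $P=\delta A_J\oplus P'$, where $\delta A_J\cong A_J$ and $P'$ is free over $A_J\rtimes G$.
\end{proposition}
\begin{proof}
Let $\sigma$ generate $G$ and write $\Z_p[[J]]=\Z_p[[\tau_1,\tau_2]]$, where $1+\tau_1$ and $1+\tau_2$ generate $J$. Choose $n\in P$ lifting $e'$, and a null family $n_\alpha\in P$ lifting a basis of the free $k[G]$-summand. By Nakayama's lemma, $n$ and the elements $\sigma^in_\alpha$ for $0\leq i<p$ form a topological basis of $P$. Let $P'$ be the closed span of the latter.

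In $P/P'$ we have $\sigma n=nc$ for some $c\in A_J$. Identify $(P/P')_J$ with $E_0$ by $b\mapsto nb$. Then $\sigma$ acts by the $W$-linear operator $\sigma'(b)=c(\sigma b)$. Since $e'$ is invariant, we have $c(1)=1$, so that $c-1\in A_J\tau_1+A_J\tau_2$. By Lemma \ref{lem:jump}, the operator $c-1$ raises valuations in $k[[u]]$ by at least $2$. The same lemma applied to $\sigma\notin1+p\cO$ gives
\[
(\sigma'-1)u^m\equiv m\lambda u^{m+1}\pmod{p,u^{m+2}},\qquad\lambda\neq0.
\]
Thus $(\sigma'-1)^iu^{pj+1}$ has valuation $pj+1+i$ modulo $p$, for $j\geq0$ and $0\leq i<p$. Together with $1$, these elements form a topological $W$-basis. So $(P/P')_J$ is the sum of $W$ and a free $W[G]$-module, and $H^1(G;P_J)=0$.

Now use the exact sequence
\[
0\to P/P\tau_1\xrightarrow{\tau_2}P/P\tau_1\to P_J\to0.
\]
It shows that $\tau_2$ is surjective on the compact module $H^1(G;P/P\tau_1)$, which is therefore zero. Hence $e'$ lifts to $(P/P\tau_1)^G$. Repeating the argument with $\tau_1$ gives $\delta\in P^G$. Taking $n=\delta$ in the first paragraph gives the decomposition.
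\end{proof}

The case $c=1$ of the proof shows that
\begin{equation}\label{eq:E0}
E_0\cong W\oplus(\text{free})\quad\text{as a }W[G]\text{-module}.
\end{equation}

\section{Uniqueness of \texorpdfstring{$K(2)$-local $\tmf$}{K(2)-local tmf}}\label{sec:K2}
In this section we prove the following theorem. By Lemma \ref{lem:criterion}, the map it provides is an equivalence.

\begin{theorem}\label{thm:K2}
Let $X$ be $\tmf$-like. There is a map $\varphi:\tmf_{[2]}\to X_{[2]}$ such that $g\varphi(1)$ is a unit. Moreover, $\pi_{-1}F(\tmf_{[2]},X_{[2]})=0$.
\end{theorem}

\subsection{The prime 3}
We use the computation of Hopkins and Miller; see \cite[Section 2]{HMS}. For $G$ of order $3$,
\[
\widehat H^*(G;E_*)=k[w^{\pm1},\beta^{\pm1}]\otimes\Lambda(\alpha),
\]
where $w$, $\alpha$ and $\beta$ have bidegrees $(s,t)=(0,6)$, $(1,4)$ and $(2,12)$. In the Tate spectral sequence, $\alpha$, $\beta$ and $w^3$ are permanent cycles. The differentials are generated by
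\[
d_5w=c\,\alpha\beta^2w^{-3},\qquad d_9(\alpha w^8)=c'\beta^5,\qquad c,c'\in k^\times.
\]
Hence the Tate spectral sequence of any $G$-equivariant $E$-module vanishes at the tenth page. Recall also that the $r$-th page of the homotopy fixed point spectral sequence injects into that of the Tate spectral sequence in filtrations $s\geq r-1$.

\begin{proof}[Proof of Theorem \ref{thm:K2} for $p=3$]
Let $N^{(i)}$ be the homotopy orbits of $N$ for a dense subgroup $\Z^2\subseteq J_i$, so that $\pi_*N^{(i)}=(N_*)_{J_i}$. Restriction along $B\to E$ gives an $S/K$-equivariant map $N^{(1)}\oplus N^{(2)}\to M$. By Lemma \ref{lem:smith}, it induces an isomorphism of Tate spectral sequences, and $e=e_1+e_2$ for some invariant elements $e_i\in(N_0)_{J_i}$. Since $e$ is a homotopy fixed point, both $e_i$ are permanent cycles in the Tate spectral sequences.

By Lemma \ref{lem:three}, every $y\in\overline N_K$ is invariant. So $g_*y=\mu\cdot\sum_{\gamma\in S/K}\gamma$ for a unique $\mu\in k[\G/S]$. Let $\theta(y)$ be the sum of the coefficients of $\mu$. Since $\theta(\bar e)=1$, we may choose $i$ with $\theta(\bar e_i)\neq0$. Put $(G,J)=(G_i,J_i)$. Proposition \ref{prop:alg} lifts $e_i$ to $\delta\in N_0^G$ and gives
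\[
\widehat H^*(G;N_*)=\delta\cdot\widehat H^*(G;E_*)\otimes_kk[[J]].
\]
The pro-$3$ group $J$ acts trivially on $\widehat H^*(G;E_*)$, since each bidegree has dimension at most one. The differentials commute with $k$ and $J$, so they are $k[[J]]$-linear.

For degree reasons $d_3\delta=0$ and $d_5\delta=\delta\alpha\beta^2w^{-4}f$ for some $f\in k[[J]]$. Mapping to $N^{(i)}$, where $e_i$ is a permanent cycle, we see that $f$ lies in the augmentation ideal. The Leibniz rule gives
\[
d_5(\delta w^j)=\delta\alpha\beta^2w^{j-4}(f+jc).
\]
Suppose that $f\neq0$. Then every $f+jc$ is nonzero in the domain $k[[J]]$, so $d_5$ is injective on the even stems. The sixth page is then concentrated in odd stems, where it contains the nonzero group $k[[J]]/(f)$. There is no room for further differentials, which contradicts the vanishing of the tenth page. Therefore $f=0$.

The targets of $d_7$ and $d_9$ on $\delta$ vanish for degree reasons, and $\cE_{10}^{s,*}(G;N)=0$ for $s\geq9$. Thus $\delta$ lifts to $\pi_0N^{hG}$. In the $(-1)$-stem, the only classes of filtration less than $9$ are $\delta\alpha\beta^2w^{-4}k[[J]]$, and $d_9$ is injective on them. So $\pi_{-1}N^{hG}=0$.

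The lift of $\delta$ is a map $\varphi':E^{hG}\to X_{[2]}$ with $\varphi'\circ\tr=\delta$. If $\mu\in E_0[[\G]]$ restricts to $g\varphi'$, then $g\delta=\mu\cdot\sum_{\gamma\in G}\gamma$. Hence $g\varphi'(1)=\mu(1)$ reduces to $\theta(\bar e_i)\neq0$. Finally, $G$ is conjugate to a Sylow subgroup of $H$, so there is a split injective unital map $\tmf_{[2]}\to E^{hG}$. Both claims follow.
\end{proof}

\subsection{The group \texorpdfstring{$C_2$}{C2}}
For the rest of this section, let $p=2$, $G=C_4/C_2$ and $J=J_1$.

\begin{lemma}\label{lem:A}
As a $C_4$-equivariant left $E$-module, $A$ is the sum of $E[[J]]$, which is a product of copies of $E$, and a product of copies of $(C_4/C_2)_+\otimes E$. As $C_2$-spectra, $A$ and $F(\tmf,E)$ are products of copies of $E$.
\end{lemma}
\begin{proof}
For a profinite set $P=\lim P_n$, write $E[[P]]=\lim E\otimes(P_n)_+$. If the action on $P$ is trivial, this is equivariantly a product of copies of $E$, because the continuous functions $P\to\Z$ form a free abelian group.

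Let $K_n\subseteq K$ be a cofinal sequence of open normal subgroups of $\cO^\times$. The Galois equivalences $E\otimes_BE^{hK_n}\simeq\prod_{K/K_n}E$ are equivariant, and $E$ is the $K(2)$-local colimit of the $E^{hK_n}$. Dualizing gives $A\simeq E[[K]]$, where $C_4$ acts on $K$ by conjugation. This action factors through $G$ and has fixed set $J$. The closed subset $J$ of the metrizable profinite set $K/G$ is a retract, so $J$ is an equivariant retract of $K$. The free action on $K\setminus J$ has an open and closed fundamental domain, since the orbit space is a countable disjoint union of profinite sets. This gives the decomposition.

Finally, $\G\to\G/K\times\G/H$ is a bijection, so $B\otimes\tmf\to E$ is a $K(2)$-equivalence. Hence $F(\tmf,E)\simeq A$ equivariantly.
\end{proof}

Since $N_0$ has rank one and $\bar e\neq0$, any $\delta\in N_0$ with $\delta(1)=e$ is a generator. We will use the following observation in several spectral sequences. If such a $\delta$ survives to the $r$-th page, it induces isomorphisms $\cE_r(A)\cong\cE_r(N)$ and $\cE_r(E)\cong\cE_r(M)$. So $d_r\delta=\delta z$ for a unique $z\in\cE_r^{r,r-1}(A)$. From $d_rd_r\delta=0$ and $d_re=0$ we get
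\begin{equation}\label{eq:quad}
d_rz+z^2=0,\qquad z(1)=0.
\end{equation}

We recall the spectral sequence for $E^{hC_2}$ from \cite{HaS}. Let $x$ be the generator of $H^1$ with coefficients in the sign representation. For $s>0$, the group $H^s(C_2;E_{2j})$ is $x^sE_{2j}/2$ if $j-s$ is even, and is zero otherwise. For $b\in E_{2j}$, the differentials are
\begin{equation}\label{eq:C2diff}
d_3(x^sb)=\tfrac{j-s}2\,x^{s+3}v_1b,\qquad d_7(x^sb)=\tfrac{j-s}4\,x^{s+7}v_2b\quad\text{if }4\mid j-s.
\end{equation}
The eighth page vanishes in filtrations $\geq7$. The groups $\pi_j=\pi_jE^{hC_2}$ satisfy
\begin{equation}\label{eq:C2htpy}
\begin{gathered}
\pi_{-3}=\pi_{-2}=\pi_{-1}=0,\qquad\pi_0=E_0,\qquad\pi_1=xE_2/2,\qquad\pi_2=x^2E_4/2,\\
\pi_3=x^3E_6/\fm,\qquad\pi_4=x^4E_8/\fm\oplus E_4.
\end{gathered}
\end{equation}
The summand $E_4$ is included by the transfer, so these identifications are $G$-equivariant. The Hopf map $\nu$ is nonzero in $\pi_3$ \cite{HaS,LSWX}. By Lemma \ref{lem:A}, the formulas \eqref{eq:C2diff} and \eqref{eq:C2htpy} also hold with $A$ in place of $E$.

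\begin{proposition}\label{prop:C2}
The group $C_2$ acts trivially on $N_0$, and every $\delta\in N_0$ with $\delta(1)=e$ lifts to $\pi_0N^{hC_2}$. In particular, $N\simeq A$ and $M\simeq E$ as $C_2$-spectra.
\end{proposition}
\begin{proof}
The element $-1$ acts trivially on $A_0$, so it takes $\delta$ to $\delta c$ with $c^2=1$. As $A_0$ has no zero divisors, $c=\pm1$. As $e$ is invariant, $c=1$.

For $r=3$, write $z=x^3f$ with $f\in A_2/2$. Then \eqref{eq:quad} reads $(v_1+f)f=0$ and $f(1)=0$. The factor $v_1+f$ is nonzero, because its value at $1$ is $v_1$. Since $A_0/2$ has no zero divisors, $f=0$. For $r=5$, the target group is zero. For $r=7$, write $z=x^7f$ with $f\in A_6/\fm$. Then $(v_2+f)f=0$ and $f(1)=0$, so again $f=0$. The targets of all longer differentials vanish.
\end{proof}

This already determines the $K(1)$-local parts of $X$.

\begin{lemma}\label{lem:K1fixed}
Let $Y$ be one of $E_{[1]}$, $T_{[1]}$ and $T_{[12]}$, with the action of $C_2=\{\pm1\}$. Then $\pi_0Y^{hC_2}=\pi_0Y$ and $\pi_*Y^{hC_2}\cong\KO_*\otimes_{\Z_2}\pi_0Y$.
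\end{lemma}
\begin{proof}
The second page is $(\pi_0Y)[v_1^{\pm2},\eta]/(2\eta)$, with $\eta=xv_1$. The formula for $d_3$ in \eqref{eq:C2diff} holds for $E_{[1]}$, since $\pi_*E_{[1]}/2=(E_*/2)[u^{-1}]$. It holds in the other two cases because $\pi_*Y/2$ embeds in $\pi_*E_{[1]}/2$. So $d_3$ is $\pi_0Y$-linear with $d_3v_1^2=\eta^3$, as for $\KO$.
\end{proof}

\begin{corollary}\label{cor:K1}
The spectra $X_{[12]}$ and $X_{[1]}$ are $\KO$-sums, and $\pi_{-1}X_{[2]}=0$.
\end{corollary}
\begin{proof}
The homotopy fixed point $\rho$ gives maps $Y\to F(B,Y)^{hC_2}\to F(B,Y)$, natural in the $K(2)$-local spectrum $Y$. For $Y=E$, the composite is an $E$-linear map to a finite free module which is nonzero modulo $\fm$, so it is split injective. The same then holds for the retract $X_{[2]}\otimes D$ of $E$. It follows that
\[
X_{[12]}\to L_{K(1)}M^{hC_2}\simeq L_{K(1)}E^{hC_2}
\]
is injective on $\KU_*(-/2)$. Its target is a $\KO$-sum by Lemmas \ref{lem:K1fixed} and \ref{lem:KOsum}(a).

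By Landweber exactness, $\KU_0(E/2)$ classifies isomorphisms between the multiplicative formal group and a formal group of height $1$ over $k((u))$. It is thus a pro-Galois extension of $k((u))$ with group $\Z_2^\times$, and $\psi^5-1$ is surjective on it by the additive form of Hilbert's Theorem 90. Surjectivity passes to the retract $\KU_*(X_{[12]}\otimes D/2)$, and then to its quotient $\KU_{*-12}(X_{[12]}/2)$. So $X_{[12]}$ is a $\KO$-sum by Lemma \ref{lem:KOsum}(b).

By Lemma \ref{lem:gap}, the map $\pi_jX_{[1]}\oplus\pi_jX_{[2]}\to\pi_jX_{[12]}$ is injective for $-4\leq j\leq-1$. The remaining claims follow from Lemma \ref{lem:KOsum}(a).
\end{proof}

\subsection{The group \texorpdfstring{$C_4$}{C4}}
The spectral sequence $\cE_r(C_4;E)$ is computed in \cite{BBHS}, following \cite{BO,HHR}. We need three facts from that computation: the differential $d_5:\cE_5^{0,8}\to\cE_5^{5,12}$ is nonzero, $\cE_{14}=\cE_\infty$, and $\pi_{-1}E^{hC_4}=0$.

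We also need the structure of the $C_4$-modules $E_t$. If $b\in E_2$ is a unit, then $\sigma$ negates the unit $b\cdot\sigma b\in E_4$. So $E_{4j}$ is the twist of \eqref{eq:E0} by the $j$-th power of the sign character. If $t\equiv2\pmod4$, then $\sigma^2=-1$ on $E_t$. Hence $E_t$ is a product of copies of $\Z_2[\sqrt{-1}]$, which is induced from the sign representation of $C_2$. The latter description also applies to $A_t$ and $N_t$ for $t\equiv 2\pmod 4$.

\begin{lemma}\label{lem:high}
For $r\geq8$, we have $\cE_r^{r,r-1}(C_4;A)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:A} and the vanishing line for $C_2$, we may replace $A$ by $E$. We may assume that $r$ is odd. For $r=9$, the group $H^9(C_4;E_8)$ is zero by \eqref{eq:E0}. For $r=11$, the restriction $H^{11}(C_4;E_{10})\to H^{11}(C_2;E_{10})$ is injective because $E_{10}$ is induced, and $d_3$ is injective on its target by \eqref{eq:C2diff}.

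For $r=13$, let $y$ generate $H^2(C_4;\Z)$. The odd cohomology of $E_*$ is killed by $2$, so $d_3(y^2)=0$ and $d_5(y^4)=0$. Multiplication by $y^4$ is an isomorphism $k\cong H^5(C_4;E_{12})\to H^{13}(C_4;E_{12})$. The source is hit by $d_5$, and hence so is the target. For $r\geq15$, we use $\cE_{14}=\cE_\infty$ and $\pi_{-1}E^{hC_4}=0$.
\end{proof}

To handle the shorter differentials, we first take fixed points in two stages.

\begin{proposition}\label{prop:C4}
There is an equivalence of $C_4$-spectra $N\simeq A$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:C2}, the group $\Gamma$ acts on $N_0$. By Lemma \ref{lem:smith}, the module $\overline N_J$ is the sum of $\overline N_K=k$ and a free module, and $e$ lifts to an invariant of $(N_0)_J$. So Proposition \ref{prop:alg} gives a $C_4$-invariant generator $\delta\in N_0$ with $\delta(1)=e$. It suffices to lift it to $\pi_0N^{hC_4}$.

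\emph{Step 1.} Regard $\delta$ as an element of $\pi_0N^{hC_2}=N_0$. We show that it survives to $\cE_4(G;N^{hC_2})$.

The module $E_2/2$ is free over $\F_2[G]$, so the row $t=1$ vanishes in positive filtration for $E$ and for $A$. In particular $d_2\delta=0$. Write $d_3\delta=\delta z$. By \eqref{eq:E0}, \eqref{eq:C2htpy} and Lemma \ref{lem:A}, we have
\begin{align*}
\cE_2^{3,2}(G;A^{hC_2})&=H^3(G;A_4/2)\cong H^3(G;A_4/\fm)\cong k[[J]],\\
\cE_2^{6,4}(G;A^{hC_2})&=H^6(G;A_8/\fm)\oplus H^6(G;A_4)\cong k[[J]]\oplus0.
\end{align*}
The ring $\widehat H^*(G;k[[K]])$ is a Laurent polynomial ring over $k[[J]]$ on a class of degree one. So we may choose these identifications so that, if $z$ corresponds to $f\in k[[J]]$, then $z^2$ corresponds to $f^2$.

Neither group receives a nonzero $d_2$. For the first, the source lies in the row $t=1$. For the second, it suffices by Lemma \ref{lem:A} to treat $E^{hC_2}$. There the source $H^4(G;\pi_3)=k$ consists of products of the permanent cycle $\nu$ with classes of $H^4(G;\pi_0)$, and $d_2$ takes the latter into the row $t=1$.

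By Lemma \ref{lem:A}, the differentials act on $k[[J]]$ through its coefficients. So $d_3z$ corresponds to $cf$ for a scalar $c\in k$. Now \eqref{eq:quad} says that $(c+f)f=0$ and that $f$ lies in the augmentation ideal of the domain $k[[J]]$. Therefore $f=0$.

\emph{Step 2.} Let $C_4$ act on $S^3$ through the antipodal action of $G$. Since $S^3$ is the $3$-skeleton of $EG$, Step 1 says that $\delta$ lifts to $\pi_0F(S^3_+,N)^{hC_4}$. Thus $\delta$ is a permanent cycle in the Borel cohomology spectral sequence
\[
{}'\cE_2^{s,t}=H^s_{C_4}(S^3;N_t)\Rightarrow\pi_{t-s}F(S^3_+,N)^{hC_4}.
\]
We claim that the natural map $\cE_r^{r,r-1}(C_4;N)\to{}'\cE_r^{r,r-1}$ is injective for $r=3,5,7$.

The Euler class of $S^3$ is $(2y)^2=0\in H^4(C_4;\Z)$. So there is a class $\xi\in H^3_{C_4}(S^3;\Z)$ such that
\[
H^s_{C_4}(S^3;P)=H^s(C_4;P)\oplus H^{s-3}(C_4;P)\xi
\]
for every module $P$. The map is therefore injective on second pages. It remains to check that there are no new boundaries in the three bidegrees in question. The only new classes which could produce one are the classes $a\xi\in{}'\cE_3^{4,4}$ with $a\in H^1(C_4;N_4)$.

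For $t\equiv2\pmod4$, the modules $E_t$ and $N_t$ have no cohomology in even degrees. So $d_3a\in H^4(C_4;N_6)=0$. For the same reason, $d_3\xi\in H^3(C_4;E_2)\xi$ in the corresponding spectral sequence for $E$, over which ${}'\cE$ is a module. Hence $d_3(a\xi)\in H^4(C_4;N_6)\xi=0$, which proves the claim.

It follows that $\delta$ survives to $\cE_8(C_4;N)$. By Lemma \ref{lem:high} and induction on $r$, it is a permanent cycle. The spectral sequence is then isomorphic to that of $A$, so it degenerates at a finite page and converges strongly.
\end{proof}

\subsection{The group \texorpdfstring{$G_{24}$}{G24}}
Let $\cO^1$ be the kernel of the reduced norm $\cO^\times\to\Z_2^\times/\{\pm1\}\cong\Z_2$. Henn's topological centralizer resolution \cite{Hen19} (see also \cite{BG}) is a resolution
\[
E^{h\cO^1}\to E^{hG_{24}}\oplus E^{hG_{24}'}\to E^{hC_6}\oplus E^{hC_4}\to E^{hC_2}\to E^{hC_6},
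\]
where $G_{24}'$ is conjugate to $G_{24}$ in $\cO^\times$. We use it in the following form: the cofiber $Q$ of the first map has a finite filtration with quotients $E^{hC_6}\oplus E^{hC_4}$, $\Sigma^{-1}E^{hC_2}$ and $\Sigma^{-2}E^{hC_6}$.

\begin{proof}[Proof of Theorem \ref{thm:K2} for $p=2$]
By Propositions \ref{prop:C2} and \ref{prop:C4} and Lemma \ref{lem:A}, the spectrum $F(E^{hC_2},X_{[2]})\simeq A^{hC_2}$ has no homotopy in degrees $-1,-2,-3$, and $F(E^{hC_4},X_{[2]})\simeq A^{hC_4}$ has none in degree $-1$. Since $E^{hC_6}$ is a retract of $E^{hC_2}$, we obtain
\begin{equation}\label{eq:Q}
\pi_{-1}F(Q,X_{[2]})=0.
\end{equation}

The spectrum $E^{h\cO^\times}$ is a sum of two $K(2)$-local spheres, one of which is the unit. So $\iota$ extends over it, and $\pi_{-1}F(E^{h\cO^\times},X_{[2]})=0$ by Corollary \ref{cor:K1}. It is also the fiber of $\gamma-1$ on $E^{h\cO^1}$, where $\gamma$ generates $\cO^\times/\cO^1$. Since this group is pro-$2$, Lemma \ref{lem:tau} applies. Thus $\iota$ extends over $E^{h\cO^1}$, and $\pi_{-1}F(E^{h\cO^1},X_{[2]})=0$.

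By \eqref{eq:Q}, the class $\iota$ extends further over $E^{hG_{24}}\oplus E^{hG_{24}'}$, and $\pi_{-1}F(E^{hG_{24}},X_{[2]})=0$. Identifying the two summands, we have $\iota=\varphi_1(b_1)+\varphi_2(b_2)$ for some maps $\varphi_j:E^{hG_{24}}\to X_{[2]}$ and elements $b_j\in\pi_0E^{hG_{24}}$. As $g\iota=1$ and $E_0$ is local, some $g\varphi_j(b_j)$ is a unit. We take for $\varphi$ the composite
\[
\tmf_{[2]}\to E^{hG_{24}}\xrightarrow{b_j}E^{hG_{24}}\xrightarrow{\varphi_j}X_{[2]}.
\]
The vanishing statement follows because $\tmf_{[2]}$ is a retract of $E^{hG_{24}}$.
\end{proof}

\section{Uniqueness of \texorpdfstring{$p$-complete $\tmf$}{p-complete tmf}}\label{sec:global}
\subsection{A transfer}
Let $U=T$ if $p=3$, and let $U=\Tmf_0(3)=T^{hC_2}$ if $p=2$. In the second case $T^{tC_2}=0$ \cite{HM}, so these fixed points commute with $K(1)$- and $K(2)$-localization. At both primes $U_{[2]}=E^{hH_0}$, where $H_0=\{\pm1\}H_1$.

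\begin{proposition}\label{prop:U}
If $X$ is $\tmf$-like, then $[X,\Sigma U]=0$.
\end{proposition}
\begin{proof}
For $p=3$, this is part of Lemma \ref{lem:gap}. Let $p=2$ and $Y=T/U$. By the same lemma, it suffices to show that $[X,Y]=0$. By the fracture square, it is enough to show that
\[
\pi_1F(X,Y_{[12]})=\pi_0F(X,Y_{[1]})=\pi_0F(X,Y_{[2]})=0.
\]
By Lemma \ref{lem:K1fixed}, the spectra $Y_{[1]}$ and $Y_{[12]}$ have no homotopy in degrees $0$ and $1$. So the first two groups vanish by Corollary \ref{cor:K1} and \eqref{eq:KO}.

For the third, $Y_{[2]}$ is a retract of $E/E^{hC_2}$. By Theorem \ref{thm:K2} and Lemma \ref{lem:A}, the $C_2$-spectrum $F(X,E)$ is a product of copies of $E$. Hence $\pi_0F(X,E/E^{hC_2})$ is a product of copies of $\pi_0(E/E^{hC_2})$, which is zero by \eqref{eq:C2htpy}.
\end{proof}

Let $n=3$ if $p=2$ and $n=2$ if $p=3$. By \cite{HL}, the spectra $\Tmf$ and $U$ are the homotopy fixed points of $\Tmf(n)$ for $GL_2(\Z/n)$ and for its Borel subgroup. This gives a transfer $\tr:U\to\Tmf$, which is a map of $\Tmf$-modules.

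\begin{lemma}\label{lem:transfer}
The composite $\pi_0U_{[2]}\xrightarrow{\tr}\pi_0\Tmf_{[2]}\to E_0$ takes values in $\fm$. The map $\tr:U_{[12]}\to\Tmf_{[12]}$ has a section.
\end{lemma}
\begin{proof}
We have $\pi_0U_{[2]}=E_0^{H_0}$, using \eqref{eq:C2htpy} when $p=2$. The composite is $b\mapsto\sum_{\gamma\in H/H_0}\gamma b$. The number of cosets is $4$ for $p=2$ and $3$ for $p=3$. They have representatives in $S$, which acts trivially on $k$. This proves the first claim.

The group $H/\{\pm1\}$ acts faithfully on the field $k((u))$. By the linear independence of automorphisms, there is $b_0\in E_0$ whose trace over $H/\{\pm1\}$ is nonzero modulo $p$. Let $b$ be its trace over $H_0/\{\pm1\}$. Then $\tr(b)$ is a unit in $\pi_0E_{[1]}=W((u))^\wedge_p$. As a $\Tmf_{[12]}$-module, $E_{[1]}$ is a sum of suspensions of $\Tmf_{[12]}\otimes D$, and $D$ has type $0$. So $\tr(b)$ is already a unit in $\pi_0\Tmf_{[12]}$. A module map whose image contains a unit has a section.
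\end{proof}

\subsection{Proofs of the main theorems}
Let $X$ be $\tmf$-like. By Proposition \ref{prop:U} and the fracture square of $U$, the map $[X,U_{[1]}]\oplus[X,U_{[2]}]\to[X,U_{[12]}]$ is surjective. With Lemma \ref{lem:transfer}, this shows that
\begin{equation}\label{eq:onto}
[X,U_{[1]}]\oplus[X,U_{[2]}]\to[X,\Tmf_{[12]}],\qquad(h_1,h_2)\mapsto\tr h_1+\tr h_2,
\end{equation}
is surjective.

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
By Theorem \ref{thm:K2} and Lemma \ref{lem:criterion}, there is a map $\psi:X\to\Tmf_{[2]}$ such that $\psi\iota$ becomes a unit in $E_0$. By \eqref{eq:onto}, its image in $[X,\Tmf_{[12]}]$ is of the form $\tr h_1+\tr h_2$. The maps
\[
\tr h_1:X\to\Tmf_{[1]},\qquad\psi-\tr h_2:X\to\Tmf_{[2]}
\]
then agree in $\Tmf_{[12]}$, so they come from a map $f:X\to\Tmf$. Since $X$ is connective, $f$ lifts to $\tmf$.

The element $f\iota\in\pi_0\tmf=\Z_p$ has image $\psi\iota-\tr(h_2\iota)$ in $E_0$. This is a unit by Lemma \ref{lem:transfer}. So $f$ is nonzero on $H^0$, and it is an isomorphism on cohomology by Lemma \ref{lem:bottom}. Both spectra are bounded below and $p$-complete, so $f$ is an equivalence.
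\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:vanish}]
For $p\geq5$, both theorems follow from the vanishing of $\Ext_\cA^{s,s-1}(H^*\tmf,H^*\tmf)$, which is shown in the proofs of \cite[Corollaries 5.6 and 5.9]{Lee}. Let $p\leq3$.

A spectrum $X$ as in Theorem \ref{thm:main} is $\tmf$-like, so there is an equivalence $f:X\to\tmf$ by Theorem \ref{thm:cancel}. By Lemma \ref{lem:bottom}, the given isomorphism is induced by a unit multiple of $f$.

For Theorem \ref{thm:vanish}, take $X=\tmf$. Since $\Tmf/\tmf$ has homotopy in degrees $\leq-21$, we have $[\tmf,\Sigma\tmf]=[\tmf,\Sigma\Tmf]$. By \eqref{eq:onto} and the fracture square, this group injects into
\[
[\tmf,\Sigma\tmf_{[1]}]\oplus[\tmf,\Sigma\tmf_{[2]}].
\]
The second summand vanishes by Theorem \ref{thm:K2}. The first vanishes by \eqref{eq:KO}, because $\tmf_{[1]}$ is a $\KO$-sum. For $p=2$, this is Corollary \ref{cor:K1}. For $p=3$, it follows from Lemma \ref{lem:KOsum}(a), since $\pi_*\tmf_{[1]}$ is torsion-free and concentrated in degrees divisible by $4$ \cite{Beh}.
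\end{proof}

\end{document}
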